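# Optimal classification at every noise level via prediction regions

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $(X,Y)$ be a feature vector together with its class label, and let $R^*$ be the smallest risk in a given family $\mathcal H$ of classifiers. From $n$ training observations we construct a classifier whose risk, with probability at least $1-\delta$, exceeds $R^*$ by at most a universal multiple of
$$\sqrt{R^*\,(d_N+\log(1/\delta))/n}\;+\;(d+\log(1/\delta))/n .$$
Here $d_N$ and $d$ are the Natarajan and Daniely–Shalev-Shwartz dimensions of $\mathcal H$. The number of classes is arbitrary, the members of $\mathcal H$ may be partial, $R^*$ need not be known, and the bound is minimax optimal. To our knowledge, a bound of this form without additional logarithmic factors was available only for two classes and classifiers defined everywhere. The proof uses prediction regions for $Y$ which are singletons with high probability and yet almost always contain the label when the best classifier is right.

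## 1. Introduction

Let $(X,Y)$ have an unknown distribution $P$ on $\mathcal X\times\Theta$, where $\mathcal X$ is a feature space and $\Theta$ a set of class labels. The risk of a classifier $g$ is $R(g):=\mathbb P(g(X)\ne Y)$. Given a family $\mathcal H$ and $n$ independent copies of $(X,Y)$, we want to come close to
$$R^*:=\inf_{h\in\mathcal H}R(h).$$
The attainable accuracy depends on $R^*$. It is of order $1/n$ if $R^*=0$ and of order $1/\sqrt n$ if $R^*$ is a fixed positive number. We are concerned with the whole range in between.

For two classes and VC dimension $V$, the classical lower bounds [7, Chapter 14] suggest the excess risk
$$\sqrt{\frac{R^*(V+\log(1/\delta))}{n}}+\frac{V+\log(1/\delta)}{n}. \tag{1.1}$$
When $R^*$ is bounded away from zero, this follows from standard chaining. Small $R^*$ proved much harder. Hanneke et al. [9] showed that empirical risk minimization loses a factor $\sqrt{\log(1/R^*)}$, and they attained (1.1) by other means unless $R^*$ is close to $V/n$. Asilis et al. [3] covered that range at the price of a constant factor in front of $R^*$. Mathiasen et al. [14] finally proved (1.1), using an isoperimetric inequality on the Boolean cube.

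With many classes, uniform convergence may fail altogether, and two dimensions are involved. The Daniely–Shalev-Shwartz dimension $d$ characterizes learnability [4, 6]. Pabbaraju [16] showed that $(d+\log(1/\delta))/n$ is the exact rate for $R^*=0$. Cohen et al. [5] found that the Natarajan dimension $d_N$ governs the square root term, and Li et al. [13] study bounds which adapt to $R^*$. As far as we know, all published multiclass bounds of this type carry additional logarithmic factors. For partial classifiers with two labels [2], Zou [18] recently obtained the rate $\sqrt{(V+\log(1/\delta))/n}$, which does not improve for small $R^*$. We determine the optimal dependence on $R^*$ in all these settings.

We work with prediction regions, as in the approach of Dümbgen, Igl and Munk [8], which is closely related to conformal prediction [17]. They test each possible label by a permutation argument and report the region of labels which are not rejected. A region is judged by its error *conditional on a class* and by its size under the *marginal* distribution, so a class is protected however rare it is.

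Our construction similarly protects an artificial rare class: the observations which the best member of $\mathcal H$ gets right but the current region misses. The resulting regions are ambiguous only on a set whose probability scales with $R^*+d/n$. All remaining decisions can be made inside that set, and this is why no factor $\log n$ or $\log(1/R^*)$ appears.

Section 2 states the main result. Section 3 constructs the prediction regions, and Section 4 converts them into one classifier. Section 5 comments on computation, and all proofs are in Section 6.

Several ingredients are borrowed. We use the leave-one-out theorem of [16], the martingale argument of Aden-Ali et al. [1], the enumeration of subsamples of Hopkins et al. [12], and the compression argument of Moran and Yehudayoff [15]. The sequence "finite cover, multiplicative weights, learning within a list" is due to [5], and lists grown in stages appear in [4, 10]. Lemma 4.2 is in the spirit of [9], where disagreement between good classifiers is exploited, and of the chaining in [18]. The main new step is the localization in Lemma 3.3 and its propagation through the later stages. We do not use [14], so we also obtain another proof of (1.1).

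## 2. Optimal rates and special cases

To avoid questions of measurability we take $\mathcal X$ and $\Theta$ countable. No bound depends on their size. Let $\mathcal H$ be a nonempty family of maps $h:\mathcal X\to\Theta\cup\{*\}$, where the value $*$ always counts as an error. For $\boldsymbol x\in\mathcal X^m$ put
$$W(\boldsymbol x):=\{(h(x_1),\dots,h(x_m)):h\in\mathcal H\}\cap\Theta^m .$$

A finite nonempty set $B\subset\Theta^m$ is a *pseudo-cube* if for every $\boldsymbol y\in B$ and $i\le m$, some member of $B$ differs from $\boldsymbol y$ exactly in coordinate $i$. The dimension $d$ is the largest $m$ for which some $W(\boldsymbol x)$ contains a pseudo-cube. The dimension $d_N$ is the largest $m$ for which some $W(\boldsymbol x)$ contains a product of $m$ two-element sets. Thus $d_N\le d$, and we assume $d<\infty$. For two labels, both equal the VC dimension.

We write $a\lesssim b$ if $a\le Cb$ for a universal constant $C$. The value of $C$ may change from line to line.

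**Theorem 2.1.** *For every $n\ge1$ and $\delta\in(0,1/2]$ there is a randomized procedure, depending only on $\mathcal H,n,\delta$, which turns $n$ independent observations into a classifier $\widehat g:\mathcal X\to\Theta$ with the following property. For every $P$, with probability at least $1-\delta$,*
$$R(\widehat g)\le R^*+C\left(\sqrt{\frac{R^*(d_N+\log(1/\delta))}{n}}+\frac{d+\log(1/\delta)}{n}\right).$$

The matching lower bound holds for each individual family. It combines known arguments [5, 7, 10], and we include it for completeness.

**Proposition 2.2.** *Let $d_N\ge2$, $\delta\le e^{-3}$, $n\ge d+\log(1/\delta)$ and $r\in[0,1]$. For every procedure, randomized or not, there is a $P$ with $R^*\le r$ such that with probability greater than $\delta$,*
$$R(\widehat g)-R^*\gtrsim\sqrt{\frac{r(d_N+\log(1/\delta))}{n}}+\frac{d+\log(1/\delta)}{n}.$$

**Example 2.1. (Finitely many classes)** If $\#\Theta=L\ge2$, then $d\lesssim d_N\log L$; see the proof of Lemma 4.1. Hence, simultaneously for all $\gamma\in(0,1]$,
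$$R(\widehat g)\le(1+\gamma)R^*+\frac Cn\Big(\frac{d_N+\log(1/\delta)}{\gamma}+d_N\log L\Big).$$
The number of classes does not affect the price of a leading constant close to one.

**Example 2.2. (Margins)** Let $\mathcal X$ lie in the unit ball of a Hilbert space. For a unit vector $w$ put $h_w(x):=\operatorname{sign}\langle w,x\rangle$ if $|\langle w,x\rangle|\ge\gamma$, and $h_w(x):=*$ otherwise. Then $R^*$ is the smallest probability of missing the margin $\gamma$, and $d=d_N\lesssim\gamma^{-2}$ [2]. So (1.1) is attainable with $V=\gamma^{-2}$.

## 3. Prediction regions from training data

### 3.1. P-values via permutations

For $W\subset\Theta^m$ let $\operatorname{ds}(W)$ be the largest $k$ such that the projection of $W$ on some $k$ coordinates contains a pseudo-cube. We use the following consequence of the main theorem of [16] and the orientation lemma given there. It is valid for infinite $\Theta$ as well.

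**Leave-one-out theorem [16].** *If $\operatorname{ds}(W)\le D$, there are maps $\psi_i:\Theta^{m-1}\to\Theta$ such that $\#\{i:\psi_i(\boldsymbol y_{-i})\ne y_i\}\le D$ for all $\boldsymbol y\in W$.*

Suppose that each feature sequence $\boldsymbol x$ is assigned such a set, compatibly with permutations and with a common bound $D$. Given data $\mathcal D$ and a new point $x$, arrange all feature vectors in random order. Let $q(\theta\,|\,x,\mathcal D)$ be the probability that the corresponding map predicts $\theta$ at the position of $x$. This *score* is a probability vector in $\theta$ and is symmetric in $\mathcal D$.

Write $\mathcal D_i$ for $\mathcal D$ without its $i$-th observation. If the label vector of $\mathcal D=(x_i,y_i)_i$ lies in the assigned set, then
$$\sum_i\big(1-q(y_i\,|\,x_i,\mathcal D_i)\big)\le D. \tag{3.1}$$
The *mode* of a score is a label maximizing it. A label other than the mode has score at most $1/2$, so the mode makes at most $2D$ leave-one-out errors.

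The first lemma extends (3.1) to arbitrary data. Let $\rho(\mathcal D)$ be the smallest number of errors on $\mathcal D$ of a member of $\mathcal H$.

**Lemma 3.1.** *There is a symmetric score $q$ such that for all finite data sets,*
$$\sum_i\big(1-q(y_i\,|\,x_i,\mathcal D_i)\big)\lesssim d+\rho(\mathcal D)+1 .$$

To see the connection with [8], let $\mathcal D$ have size $m$ and add the tentative observation $(x,\theta)$. Let $\pi_\theta(x,\mathcal D)$ be the fraction of the $m+1$ observations whose leave-one-out score is at most that of $(x,\theta)$. By exchangeability, $\pi_Y(X,\mathcal D)$ is a valid p-value. Lemma 3.1 implies that $\pi_\theta\lesssim(d+\rho(\mathcal D)+1)/(m+1)$ for all labels but at most one. The next lemma is the corresponding statement conditional on the training data.

**Lemma 3.2.** *There are a universal integer $C_0\ge1$ and a rule turning $2m$ independent observations into a classifier $w$ such that for every distribution, every $h\in\mathcal H$ and every $v\ge1$, with probability at least $1-3e^{-v}$,*
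$$R(w)\le C_0\big(R(h)+(d+v)/m\big).$$

### 3.2. A pilot classifier

Changing $n$ by a constant factor, we assume that the data consist of a block $\mathcal D^{(0)}$ of size $2n$ and blocks $\mathcal D^{(1)},\dots,\mathcal D^{(6)}$ of size $n$. Fix an integer $u\ge1$ and put
$$\kappa:=d+u,\qquad \nu:=d_N+u .$$
We may assume $n\ge\kappa$. For the analysis only, fix $h\in\mathcal H$ with $R(h)\le R^*+1/n$.

Let $f$ be the classifier of Lemma 3.2 based on $\mathcal D^{(0)}$. Let $\widehat R$ be its error frequency on $\mathcal D^{(1)}$, and put $\tau:=2\widehat R+2\kappa/n\le4$. By Lemma 3.2 and the Chernoff bounds (6.1) below, with probability at least $1-5e^{-u}$,
$$R(f)\le\tau\lesssim R^*+\kappa/n. \tag{3.2}$$

Let $J$ be the largest integer $j\ge1$ with $C_1(\kappa+j)2^j\le n\tau$. The universal constant $C_1\ge1$ is chosen in the proof of Lemma 3.3. If there is no such $j$, we return $f$. Otherwise
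$$\frac{\nu}{n}\le\frac{\kappa+j}{n}\le2^{-j}\tau\quad(1\le j\le J),\qquad 2^{-J}\tau\lesssim\frac{\kappa+J}{n}. \tag{3.3}$$

From now on we condition on $f$ and $\tau$. The constructions and cardinality bounds in Lemmas 3.3, 3.4 and 4.1 are always valid. Their probability statements assume
$$R(h)\le R(f)\le\tau. \tag{3.4}$$

### 3.3. Regions which are rarely ambiguous

A *region* is a map $\varphi$ from $\mathcal X$ to finite subsets of $\Theta$ with $f(x)\in\varphi(x)$ for all $x$. We measure its missed mass and its ambiguity by
$$M(\varphi):=\mathbb P\big(h(X)=Y\notin\varphi(X)\big),\qquad S(\varphi):=\mathbb P\big(\#\varphi(X)>1\big).$$
For a classifier $g$ we write $M(g):=\mathbb P(h(X)=Y\ne g(X))$.

To halve $M(\varphi)$, we treat the missed observations as a class of their own and give it prior weight proportional to $\tau$, whatever its true probability. Lemma 3.2 then controls both the error conditional on that class and the overall error. We do not know which observations belong to the class, but all of them are errors of $f$. So we only have to guess a subset of the errors of $f$, while the bulk of the data is used as it is.

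**Lemma 3.3.** *From $\mathcal D^{(2)}$ and auxiliary coin tosses one can construct families $\Phi_1,\dots,\Phi_J$ of regions with $\log\#\Phi_j\lesssim j^3\kappa$. Each $\Phi_j$ contains the region $\{f\}$, and its members have at most $j+1$ labels at each point. With probability at least $1-Ce^{-u}$, each $\Phi_j$ contains a region $\varphi_j$ with*
$$M(\varphi_j)\le2^{-j}\tau,\qquad S(\varphi_j)\le(2C_0+1)j\tau .$$

Neither $n$ nor $\tau$ appears in the bound on $\#\Phi_j$. Next we merge each family into one observable region.

**Lemma 3.4.** *There are universal integers $K_j\ge2$ with $\log K_j\lesssim j^3$ for which the following holds. Using also $\mathcal D^{(3)}$ and $\mathcal D^{(4)}$, one can construct regions $\widehat{\mathcal Y}_1,\dots,\widehat{\mathcal Y}_J$ with $\#\widehat{\mathcal Y}_j(x)\le K_j$ for all $x$. With probability at least $1-Ce^{-u}$, for all $j\le J$,*
$$M(\widehat{\mathcal Y}_j)\lesssim2^{-j}\tau,\qquad S(\widehat{\mathcal Y}_j)\le K_j\tau .$$

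## 4. From regions to classifiers

Within $\widehat{\mathcal Y}_j$ there are few labels, so $d_N$ takes over from $d$. Moreover, only the observations at which $\widehat{\mathcal Y}_j$ is ambiguous are needed.

**Lemma 4.1.** *Using also $\mathcal D^{(5)}$, one can construct families $\mathcal G_1,\dots,\mathcal G_J$ of classifiers with $f\in\mathcal G_j$ and $\log\#\mathcal G_j\lesssim j^9\nu$. With probability at least $1-Ce^{-u}$, each $\mathcal G_j$ contains a $g_j$ with*
$$M(g_j)\lesssim2^{-j}\tau+j^9\nu/n .$$

The classifiers $g_j$ may behave arbitrarily where $h$ is wrong, so they need not be close to each other, and ordinary chaining does not apply. However, $h$ is rarely right where $g_{j-1}$ and $g_j$ disagree. If their losses differ often, one of them beats $h$ on that set, and this gain pays for the larger variance. The following lemma holds for any families.

**Lemma 4.2.** *Let $f$ be a classifier and $\mathcal G_1,\dots,\mathcal G_J$ finite families of classifiers. Let $\varepsilon_0,\dots,\varepsilon_J>0$, and let*
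$$a_j\ge n^{-1}\Big(u+j+\sum_{i\le j}\log(3\#\mathcal G_i)\Big).$$
*From these inputs and $n$ new observations one can construct a classifier $\widehat g$ with the following property. Let $h:\mathcal X\to\Theta\cup\{*\}$ be any fixed map, used to define $M$. Suppose that $g_0=f$ and certain $g_j\in\mathcal G_j$ satisfy $M(g_j)\le\varepsilon_j$ for $0\le j\le J$. Then with probability at least $1-2e^{-u}$,*
$$R(\widehat g)\le R(h)+\varepsilon_J+24\sum_{j=1}^J\Big(\sqrt{(\varepsilon_{j-1}+\varepsilon_j)a_j}+a_j\Big).$$

Our final classifier is obtained by applying Lemma 4.2 to $\mathcal D^{(6)}$.

## 5. Computational aspects

Theorem 2.1 is a statistical statement. The procedure enumerates subsamples and uses the maps $\psi_i$, for which no efficient algorithm is known in general. The constants are large, and we have not tried to reduce them. Randomization is used only to mix two samples in Lemma 3.3, and the resulting classifier is an ordinary function of $x$. We leave open whether the coin tosses and the knowledge of $\delta$ can be dispensed with.

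## 6. Proofs

Let $\xi_t\in[0,1]$ be finitely many adapted random variables with conditional means $\mu_t$. Conditionally on the past, the means of $e^{\xi_t}$ and $e^{-\xi_t}$ are at most $e^{2\mu_t}$ and $e^{-\mu_t/2}$. By Markov's inequality, each of the bounds
$$\sum_t\xi_t\le2\sum_t\mu_t+v,\qquad \sum_t\mu_t\le2\sum_t\xi_t+2v \tag{6.1}$$
holds with probability at least $1-e^{-v}$. At level $j$ we take $v=u+j$ unless stated otherwise, so the exceptional probabilities sum to $O(e^{-u})$. Each proof is conditional on the blocks used before.

*Proof of Lemma 3.1.* For an integer $r\ge0$ let $W_r(\boldsymbol x)$ be the set of $\boldsymbol y\in\Theta^m$ on which some member of $\mathcal H$ makes at most $r$ errors. We claim that
$$\operatorname{ds}(W_r(\boldsymbol x))\lesssim d+r+1. \tag{6.2}$$
Projections of $W_r(\boldsymbol x)$ are contained in sets of the same type. So it suffices to bound $m$ when $W_r(\boldsymbol x)\subset\Theta^m$ contains a pseudo-cube $B$.

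Put $s:=32d$, $s':=400(s+1)$ and $k:=s+s'$. Let $\boldsymbol y$ be uniform on $B$, and let $I,I_1,\dots,I_k$ be independent uniform indices. We try to guess $y_I$ from the indices and the labels $y_{I_1},\dots,y_{I_k}$. Given $I$ and $\boldsymbol y_{-I}$, the label $y_I$ is uniform on at least two values. Hence every guess is wrong with probability at least $(1-k/m)/2$.

Now consider the score (3.1) for the sets $W(\boldsymbol x)$, with $D=d$. Train its mode on each of the $2^s$ subsets of the first $s$ draws, and pick the candidate with the fewest errors on the other $s'$ draws.

Fix $\boldsymbol y$ and a member of $\mathcal H$ making at most $r$ errors on it. Consider the candidate trained on the draws where this member is right. By (3.1) and exchangeability of $I,I_1,\dots,I_s$, its expected error is at most $r/m+2d/(s+1)\le r/m+1/16$. By Hoeffding's maximal inequality, the selection adds at most $\sqrt{2(s+1)\log(2)/s'}\le1/16$. Thus $(1-k/m)/2\le r/m+1/8$, which proves (6.2).

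Let $q_r$ be the score for the sets $W_r(\boldsymbol x)$, and define
$$q(\cdot\,|\,x,\mathcal D):=q_{\rho(\mathcal D)+1}(\cdot\,|\,x,\mathcal D).$$
For any $\mathcal D$ and $i$, the number $\rho(\mathcal D_i)+1$ equals $\rho(\mathcal D)$ or $\rho(\mathcal D)+1$. The label vector of $\mathcal D$ lies in $W_r$ for both values of $r$. Adding the two inequalities (3.1) proves the lemma. $\square$

*Proof of Lemma 3.2.* We follow [1]. Let $\mathcal D$ be the whole sample and $\mathcal D_{<t}$ its first $t-1$ observations. For $m<t\le2m$ put $\xi_t:=1-q(Y_t\,|\,X_t,\mathcal D_{<t})$. Let $w(x)$ be the mode of $m^{-1}\sum_tq(\cdot\,|\,x,\mathcal D_{<t})$.

Let $\mathcal F_t$ be generated by the unordered first $t$ observations and the ordered remaining ones. These $\sigma$-fields increase as $t$ decreases, and $\xi_t$ is $\mathcal F_{t-1}$-measurable. Exchangeability and Lemma 3.1 give
$$\mathbb E(\xi_t\,|\,\mathcal F_t)\lesssim(d+\rho(\mathcal D)+1)/m .$$
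So (6.1), applied in reverse time, yields $\sum_t\xi_t\lesssim d+\rho(\mathcal D)+v$.

In forward time let $\mu_t:=\mathbb E(\xi_t\,|\,\mathcal D_{<t})$. Then $R(w)\le(2/m)\sum_t\mu_t$, and $\sum_t\mu_t\le2\sum_t\xi_t+2v$ by (6.1). A third application of (6.1) gives $\rho(\mathcal D)\le4mR(h)+v$. Combining the three bounds completes the proof. $\square$

*Proof of Lemma 3.3.* Put $\lambda:=4C_0$, $\omega:=\lambda\tau/(1+\lambda\tau)$ and
$$\kappa_j:=\kappa+j,\quad m_j:=\Big\lceil\frac{\kappa_j}{(1-\omega)\tau}\Big\rceil,\quad s_j:=(4\lambda+5)\kappa_j,\quad n_j:=\Big\lceil\frac{4\cdot2^js_j}{\tau}\Big\rceil .$$
Round $j$ uses a fresh *bulk sample* of size $2m_j$ and a fresh *reserve sample* of size $n_j$. Since $\tau\le4$, all rounds together use $\lesssim\kappa_J2^J/\tau$ observations. We choose $C_1$ so large that this number is at most $n$.

**Construction.** Mark each position of the bulk sample independently with probability $\omega$, and let $N$ be the number of marks. If $N>s_j$, or if $f$ makes more than $9\cdot2^js_j$ errors on the reserve sample, put $\mathcal W_j:=\{f\}$.

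Otherwise consider every subset of $N$ reserve observations misclassified by $f$. Substitute them, in their original order, at the marked positions, and apply the rule of Lemma 3.2. Let $\mathcal W_j$ consist of the resulting classifiers and $f$. Then
$$\#\mathcal W_j\le1+(9e\,2^j)^{s_j},$$
so $\log\#\mathcal W_j\lesssim j^2\kappa$. Let $\Phi_j$ consist of all regions $\{f,w_1,\dots,w_j\}$ with $w_i\in\mathcal W_i$. It has the stated size.

**Analysis.** Start with $\varphi_0:=\{f\}$, for which $M(\varphi_0)\le\tau$. Suppose that the earlier rounds have produced $\varphi_{j-1}$ with $M(\varphi_{j-1})\le2^{1-j}\tau$. If $M(\varphi_{j-1})\le2^{-j}\tau$, take $w_j:=f$. Otherwise the set
$$E:=\{(x,y):h(x)=y\notin\varphi_{j-1}(x)\}$$
has probability greater than $2^{-j}\tau$ and consists of errors of $f$.

For the analysis, extend the reserve sample to an infinite independent sequence. Substitute its first $N$ members lying in $E$ at the marked positions. This gives an independent sample of size $2m_j$ from
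$$P':=(1-\omega)P+\omega P(\cdot\,|\,E).$$
Let $w_j$ be the classifier trained on it.

Note that $\mathbb EN\le2\lambda\kappa_j+2$. By (6.1), outside an event of probability $3e^{-u-j}$:

- $N\le s_j$;
- the actual reserve sample has at least $n_j2^{-j}\tau/2-\kappa_j\ge s_j$ members in $E$;
- it contains at most $2n_j\tau+\kappa_j\le9\cdot2^js_j$ errors of $f$.

In that case $w_j\in\mathcal W_j$.

The $P'$-risk of $h$ is at most $(1-\omega)\tau$, because $h$ is right on $E$. Also $\kappa_j/m_j\le(1-\omega)\tau$. Apply Lemma 3.2 to $P'$ with $v=u+j$ and divide by $1-\omega$. Outside another event of probability $3e^{-u-j}$, this gives
$$R(w_j)+\lambda\tau\,\mathbb P\big(w_j(X)\ne Y\,\big|\,(X,Y)\in E\big)\le2C_0\tau .$$
Thus $w_j$ is right on at least half of $E$, and
$$\mathbb P(w_j(X)\ne f(X))\le R(w_j)+R(f)\le(2C_0+1)\tau .$$
Adding $w_j$ to $\varphi_{j-1}$ completes the induction for both $M$ and $S$. $\square$

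*Proof of Lemma 3.4.* Fix $j$, and choose $\ell=Cj^3\ge j$ such that $\log\#\Phi_j\le\ell\kappa$. Assume that the event of Lemma 3.3 has occurred.

Discard every $\varphi\in\Phi_j$ which is ambiguous on a fraction of $\mathcal D^{(3)}$ larger than $(4C_0+3)j\tau$. The region $\{f\}$ always survives. By (6.1) and (3.3), $\varphi_j$ survives with probability at least $1-e^{-u-j}$. Now apply (6.1) with $v=\ell\kappa+u+j$ and a union bound. With the same probability, all survivors satisfy
$$S(\varphi)\lesssim\ell\tau. \tag{6.3}$$

Give each survivor weight one, put $k:=2^je^\ell$, and pass through $\mathcal D^{(4)}$. Let $p_t(\theta\,|\,x)$ be the fraction of the weight before step $t$ carried by regions with $\theta\in\varphi(x)$. If $p_t(Y_t\,|\,X_t)<1/k$, multiply the weights of all regions with $Y_t\in\varphi(X_t)$ by $e^\ell$. Otherwise leave the weights unchanged. Finally put $\bar p:=n^{-1}\sum_tp_t$ and
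$$\widehat{\mathcal Y}_j(x):=\{\theta:\bar p(\theta\,|\,x)\ge1/(2k)\}.$$

This set contains $f(x)$ and has at most $2k(j+1)$ elements. If it has more than one, the regions which are ambiguous at $x$ have average weight fraction at least $1/(2k)$. Markov's inequality and (6.3) give $S(\widehat{\mathcal Y}_j)\lesssim k\ell\tau$. So we may take $K_j:=\lceil Ck\ell\rceil$.

An update multiplies the total weight by at most $1+2^{-j}$. Updates occur only at errors of $f$, and by (6.1) there are at most $3n\tau$ of these. Let $Z$ be the number of updates with $Y_t\in\varphi_j(X_t)$. Comparing the weight of $\varphi_j$ with the total weight yields
$$\ell Z\le\ell\kappa+3\cdot2^{-j}n\tau .$$
By (3.3), $Z\le4\cdot2^{-j}n\tau$.

If $y\notin\widehat{\mathcal Y}_j(x)$, then $p_t(y\,|\,x)<1/k$ for more than half of the steps $t$. Hence (6.1), applied to the indicators counted by $Z$, gives
$$\mathbb P\big(Y\in\varphi_j(X)\setminus\widehat{\mathcal Y}_j(X)\big)\le4(Z+u+j)/n\lesssim2^{-j}\tau .$$
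Adding $M(\varphi_j)\le2^{-j}\tau$ proves the lemma. $\square$

*Proof of Lemma 4.1.* Fix $j$ and assume that the event of Lemma 3.4 has occurred. Write $K:=K_j$ and $U:=\{x:\#\widehat{\mathcal Y}_j(x)>1\}$, and consider the sets
$$W'(\boldsymbol x):=W(\boldsymbol x)\cap\prod_i\widehat{\mathcal Y}_j(x_i).$$

Haussler and Long [11] proved that a subset of $\{1,\dots,K\}^m$ with Natarajan dimension at most $k$ has at most $\sum_{i\le k}\binom miK^{2i}$ elements. A pseudo-cube in $m$ coordinates has at least $2^m$ elements, by induction on $m$. So if $W'(\boldsymbol x)$ contains one and $m\ge k\ge\max(d_N,1)$, then $2^m\le(emK^2/k)^k$, whence $m\lesssim k\log K$. Projections of $W'(\boldsymbol x)$ lie in sets of the same type. Therefore
$$\operatorname{ds}(W'(\boldsymbol x))\le D:=\lceil C\nu\log K\rceil .$$
For a multiset $A$ of observations, let $w_A$ be the mode of the corresponding score (3.1), trained on $A$.

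**Construction.** Put
$$s:=8D,\qquad T:=\lceil8\log(2^jK)\rceil,\qquad n':=\min\{n,\lceil4^j\nu/\tau\rceil\}.$$
Retain those of the first $n'$ observations of $\mathcal D^{(5)}$ whose features lie in $U$, and let $m$ be their number. By (6.1), outside an event of probability $2e^{-u-j}$,
$$m\le2n'K\tau+u+j,\qquad n'\,\mathbb P(X\in U)\le2m+2(u+j). \tag{6.4}$$
The first bound is at most $\bar m:=C4^jK\nu$ for a suitable $C$.

If $m=0$ or $m>\bar m$, put $\mathcal G_j:=\{f\}$. Otherwise consider all tuples $(A_1,\dots,A_T)$ of multisets of $s$ retained observations. Each tuple defines a classifier which equals the plurality vote of $w_{A_1},\dots,w_{A_T}$ on $U$ and equals $f$ elsewhere. Let $\mathcal G_j$ consist of these classifiers and $f$. The number of tuples is at most $e^I$, where
$$I:=sT\log\big(e(\bar m+s)/s\big)\lesssim j^9\nu .$$

**Analysis.** Call $(x,y)$ *good* if $h(x)=y\in\widehat{\mathcal Y}_j(x)$. Let $Q$ be any distribution on the good retained observations. If $A$ consists of $s$ independent draws from $Q$, then by (3.1) and exchangeability the expected $Q$-error of $w_A$ is at most $2D/(s+1)\le1/4$.

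By the minimax theorem, there is a distribution of multisets $A$ under which each good retained observation is misclassified with probability at most $1/4$. By Hoeffding's inequality, a vote of $T$ independent such multisets misclassifies it with probability at most $e^{-T/8}\le2^{-j}/K$. Hence some tuple misclassifies at most $m2^{-j}/K$ good retained observations. This is trivially true if none is good. Let $g_j$ be the classifier of that tuple, or $g_j:=f$ if $m=0$. Put
$$\beta:=\mathbb P\big((X,Y)\text{ is good},\ g_j(X)\ne Y\,\big|\,X\in U\big),$$
with $\beta:=0$ if $U$ has probability zero.

Condition on the positions of the retained observations. They are then independent with distribution $P(\cdot\,|\,X\in U)$. The classifier of a fixed tuple of positions depends on at most $sT\le I$ of them. Apply (6.1) to the others with $v=I+u+j$, and take a union bound over the tuples. Outside an event of probability $e^{-u-j}$,
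$$m\beta\le sT+2m2^{-j}/K+2(I+u+j)\lesssim m2^{-j}/K+j^9\nu .$$
Together with (6.4), this gives
$$\mathbb P(X\in U)\,\beta\lesssim2^{-j}\tau+j^9\nu/n'\lesssim2^{-j}\tau+j^9\nu/n,$$
where we used $\nu/n'\le\nu/n+4^{-j}\tau$. Outside $U$, the classifier $g_j=f$ is right on all good observations. So $M(g_j)\le M(\widehat{\mathcal Y}_j)+\mathbb P(X\in U)\beta$, as required. $\square$

*Proof of Lemma 4.2.* A *chain* consists of classifiers $g_j\in\mathcal G_j$ and one of three options for each $j$. It defines sets $B_j$ and classifiers $c_j$ as follows. Start with $B_0:=\mathcal X$ and $c_0:=g_0:=f$. Put
$$\Delta_j:=\{x\in B_{j-1}:g_j(x)\ne g_{j-1}(x)\}.$$
Outside $\Delta_j$ let $c_j:=c_{j-1}$. The options are:

1. $c_j:=g_j$ on $\Delta_j$, and $B_j:=B_{j-1}$;
2. $c_j:=g_j$ on $\Delta_j$, and $B_j:=B_{j-1}\setminus\Delta_j$;
3. $c_j:=g_{j-1}$ on $\Delta_j$, and $B_j:=B_{j-1}\setminus\Delta_j$.

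By induction, $c_j=g_j$ on $B_j$. Define
$$\xi_j:=1\{c_j(X)\ne Y\}-1\{c_{j-1}(X)\ne Y\},$$
and put $e_j:=\varepsilon_{j-1}+\varepsilon_j$ and $\lambda_j:=\min\{1/12,\sqrt{a_j/e_j}\}$. With $\widehat{\mathbb E}$ denoting the empirical mean, choose a chain minimizing
$$\sum_j\widehat{\mathbb E}(\xi_j+\lambda_j\xi_j^2),$$
and let $\widehat g$ be its last classifier $c_J$.

**Deviations.** For $\xi\in\{-1,0,1\}$ and $0<\lambda\le1/12$,
$$e^{-\lambda\xi-\lambda^2\xi^2}\le1-\lambda\xi,\qquad e^{\lambda\xi+\lambda^2\xi^2}\le1+\lambda\xi+3\lambda^2\xi^2 .$$
There are at most $\prod_{i\le j}(3\#\mathcal G_i)$ possibilities for the function $\xi_j$. Markov's inequality and a union bound show that with probability at least $1-2e^{-u}$, for all chains and all $j$,
$$\mathbb E\xi_j-\frac{a_j}{\lambda_j}\le\widehat{\mathbb E}(\xi_j+\lambda_j\xi_j^2)\le\mathbb E\xi_j+3\lambda_j\mathbb E\xi_j^2+\frac{a_j}{\lambda_j}.$$
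Since $\sum_j\mathbb E\xi_j=R(c_J)-R(f)$, every chain then satisfies
$$R(\widehat g)\le R(c_J)+\sum_j\big(3\lambda_j\mathbb E\xi_j^2+2a_j/\lambda_j\big). \tag{6.5}$$

**A good chain.** Use the classifiers $g_j$ from the statement, and put
$$v_j:=\mathbb P\big(X\in\Delta_j,\ Y\in\{g_{j-1}(X),g_j(X)\}\big)\ge\mathbb E\xi_j^2 .$$
If $v_j\le4e_j$, take option 1. Otherwise take whichever of options 2 and 3 is right more often on $\Delta_j$.

Let $h_j$ equal $h$ on $B_j$ and $c_j$ elsewhere, so that $h_0=h$. Under option 1 we have $h_j=h_{j-1}$. Under the other options, $h$ is replaced with $c_j$ on $\Delta_j$. At every point of $\Delta_j$ at least one of $g_{j-1},g_j$ is wrong, so
$$\mathbb P(X\in\Delta_j,\ h(X)=Y)\le M(g_{j-1})+M(g_j)\le e_j .$$
On the other hand, $\mathbb P(X\in\Delta_j,\ c_j(X)=Y)\ge v_j/2$. Hence
$$R(h_j)-R(h_{j-1})\le e_j-v_j/2\le-v_j/4\le-3\lambda_jv_j .$$
Under every option, therefore,
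$$R(h_j)-R(h_{j-1})+3\lambda_jv_j\le12\lambda_je_j .$$

Finally, $R(c_J)\le R(h_J)+M(g_J)$. Summing over $j$ and inserting the result in (6.5) gives
$$R(\widehat g)\le R(h)+\varepsilon_J+\sum_j\big(12\lambda_je_j+2a_j/\lambda_j\big).$$
Each summand is at most $14\sqrt{e_ja_j}+24a_j$. $\square$

*Proof of Theorem 2.1.* Assume (3.2). If $J$ is undefined, then $R(f)\le\tau\lesssim\kappa/n$, which suffices. Otherwise apply Lemma 4.2 to $\mathcal D^{(6)}$ and the families of Lemma 4.1, with
$$\varepsilon_0:=\tau,\qquad\varepsilon_j:=C(2^{-j}\tau+j^9\nu/n),\qquad a_j:=Cj^{10}\nu/n .$$

If $R(h)\le R(f)$, then (3.4) holds, and Lemma 4.1 provides the required $g_j$ with probability at least $1-Ce^{-u}$. If $R(f)<R(h)$, we use the conclusion of Lemma 4.2 with $f$ in place of $h$ and all $g_j=f$. In both cases we obtain the bound of Lemma 4.2 with leading term $R(h)$.

By (3.3), $\varepsilon_{j-1}+\varepsilon_j\lesssim j^92^{-j}\tau$. Thus
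$$\sum_j\sqrt{(\varepsilon_{j-1}+\varepsilon_j)a_j}\lesssim\sqrt{\frac{\tau\nu}{n}}\sum_{j\ge1}j^{10}2^{-j/2}\lesssim\sqrt{\frac{\tau\nu}{n}} .$$
Again by (3.3), which implies $2^J\le n\tau/\nu$,
$$\varepsilon_J+\sum_ja_j\lesssim\frac\kappa n+\frac{J^{11}\nu}{n}\lesssim\frac\kappa n+\frac{2^{J/2}\nu}{n}\le\frac\kappa n+\sqrt{\frac{\tau\nu}{n}} .$$
Now $\tau\lesssim R^*+\kappa/n$ and $\nu\le\kappa$. Hence, with probability at least $1-Ce^{-u}$,
$$R(\widehat g)-R^*\lesssim\sqrt{R^*\nu/n}+\kappa/n .$$
Choosing $u:=\lceil\log(C/\delta)\rceil\lesssim\log(1/\delta)$ proves the theorem. $\square$

*Proof of Proposition 2.2.* Here let $u:=\log(1/\delta)\ge3$. It suffices to obtain each of the four terms $d/n$, $u/n$, $\sqrt{rd_N/n}$ and $\sqrt{ru/n}$ separately.

Take a pseudo-cube on points $x_0,\dots,x_k$ with $k=d-1$, and restrict it to the vectors with one fixed label at $x_0$. Label the points by a uniformly chosen such vector, so that $R^*=0$. Give mass $1/(4n)$ to each of $x_1,\dots,x_k$ and the rest to $x_0$. Each of these $k$ points is unobserved with probability at least $3/4$, so it is misclassified with probability at least $3/8$. With probability at least $1/4$, at least $k/8$ of them are misclassified. This gives $d/n$.

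Next use two of these vectors which differ at $x_1$. Give mass $u/(4n)$ to $x_1$ and the rest to $x_0$. Then $x_1$ is misclassified with probability at least $e^{-u/2}/2>\delta$. This gives $u/n$.

For the other terms take $k+1\le d_N$ points whose set $W$ contains a product of pairs. Give mass $1-r$ and a fixed label to $x_0$, and mass $r/k$ to each other point. At each of the latter, a uniformly chosen label of its pair has probability $(1+\gamma)/2$ and the other has probability $(1-\gamma)/2$, where $\gamma\le1/2$. Then $R^*\le r$, and each missed majority label adds at least $\gamma r/k$ to the excess risk.

Changing one majority label yields Kullback–Leibler divergence at most $3n\gamma^2r/k$ between the sample distributions. By the Bretagnolle–Huber inequality, each majority label is missed with probability at least $\exp(-3n\gamma^2r/k)/4$.

For $k=d_N-1\le nr$ choose $\gamma^2=k/(4nr)$. The last probability then exceeds $0.11$, so at least $k/20$ labels are missed with probability at least $0.06>\delta$. This gives $\sqrt{rd_N/n}$. For $k=1$ and $u\le nr$ choose $\gamma^2=u/(6nr)$. The probability is at least $e^{-u/2}/4>\delta$, which gives $\sqrt{ru/n}$. If $nr<d_N-1$ or $nr<u$, the corresponding square root is at most $d/n$ or $u/n$, respectively. $\square$
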